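\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\p}{\mathfrak p}
\newcommand{\qchoose}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\pf}{\noindent\textbf{Proof.} }

\title{Non-empty cross-intersecting families in symmetric systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(X,\p)$ be a symmetric system in which the largest $\p$-subsets have $\alpha$ points and each point is related to $\nu$ points. For connected systems, Wang and Zhang bounded the total size of a cross-$\p$-family $A_1,\ldots,A_m$ by $\max\{|X|,m\alpha\}$. We prove that
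\[\sum_{i=1}^m|A_i|\le\max\{2\nu-\alpha,\ m\alpha\}\]
whenever two of the $A_i$ are non-empty and any two related points are interchanged by an automorphism, as is the case for sets, subspaces and permutations. The bound is sharp, and the assumption on automorphisms cannot be omitted. We also give a general criterion for the maximum over non-empty families to equal $\max\{\nu+m-1,m\alpha\}$. This formula, known for finite sets, is established for cross-$t$-intersecting families of subspaces with all non-trivial parameters, and for cross-$t$-intersecting families in $S_n$ with all but finitely many pairs $(n,t)$. In these cases the optimal families are described for every $m\ge3$.

\medskip\noindent\emph{Key words:} cross-intersecting family, symmetric system, generous transitivity, primitivity, Erd\H{o}s--Ko--Rado theorem
\end{abstract}

\section{Introduction}

For $n\ge 2k$, the Erd\H{o}s--Ko--Rado theorem \cite{EKR} allows at most $\binom{n-1}{k-1}$ pairwise intersecting $k$-subsets of $[n]=\{1,\ldots,n\}$. Hilton \cite{Hilton} showed that $m$ cross-intersecting families of $k$-subsets have total size at most $\max\{\binom nk,m\binom{n-1}{k-1}\}$. Wang and Zhang \cite{WZ} found that the passage from one family to several depends on symmetry alone. We begin with their setting.

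Let $\sim$ be a reflexive and symmetric relation on a finite set $X$. The subsets whose points are pairwise related are called \emph{$\p$-subsets}, and $\p$ is the collection of them. The system $(X,\p)$ is \emph{symmetric} if some transitive permutation group $\Gamma$ on $X$ preserves $\sim$. It is \emph{connected} if the graph of unrelated pairs is connected. Subsets $A_1,\ldots,A_m$ of $X$, where $m\ge2$ and repetitions are allowed, form a \emph{cross-$\p$-family} if $x\sim y$ whenever $x\in A_i$, $y\in A_j$ and $i\ne j$. We write $\alpha$ for the largest size of a $\p$-subset.

\begin{theorem}[Wang and Zhang \cite{WZ}]\label{wz}
In a connected symmetric system, every cross-$\p$-family satisfies
\[\sum_{i=1}^m|A_i|\le\max\{|X|,\ m\alpha\}.\]
\end{theorem}

They also listed the cases of equality. Their list includes an exceptional case, in which $m=|X|/\alpha$ and the system is $\p$-imprimitive (see Section 3). Zhang \cite{Zhang12} extended the theorem to direct products of vertex-transitive graphs, and Borg \cite{Borg14} studied the problem without symmetry.

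The term $|X|$ comes from the degenerate family $(X,\emptyset,\ldots,\emptyset)$. For $m<|X|/\alpha$ the theorem therefore leaves open the maximum of $\sum|A_i|$ over cross-$\p$-families with all members non-empty. We denote this maximum by $\beta_m$, and call such a family \emph{optimal} if it attains $\beta_m$. For $A\subseteq X$ put
\[A^\perp=\{y\in X: y\sim x\text{ for all }x\in A\}.\]
We abbreviate $\{x\}^\perp$ to $x^\perp$ and set $\nu=|x^\perp|$, which does not depend on $x$. Up to order, the families
\[(x^\perp,\{x\},\ldots,\{x\})\qquad\text{and}\qquad(I,\ldots,I),\quad I\in\p,\ |I|=\alpha,\]
will be called \emph{standard}. They give a lower bound for $\beta_m$, and one would like to know when
\begin{equation}\label{formula}
\beta_m=\max\{\nu+m-1,\ m\alpha\}.
\end{equation}

We say that a symmetric system is \emph{generous} if $\Gamma$ can be chosen so that any two related points are interchanged by one of its elements. This is weaker than generous transitivity, which asks the same of all pairs of points.

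\begin{example}
Let $\mathcal C_n^k$ consist of the $k$-subsets of $[n]$, and $\mathcal L_{n,k}(q)$ of the $k$-dimensional subspaces of $\mathbb F_q^n$. Relate two members if their intersection has size, or dimension, at least $t$. We denote these systems by $(\mathcal C_n^k,\mathfrak i_t)$ and $(\mathcal L_{n,k}(q),\mathfrak i_t)$. Two $k$-sets $x,y$ are interchanged by an involution that swaps $x\setminus y$ with $y\setminus x$. Two subspaces are interchanged in the same way, using a basis that contains a basis of each. So both systems are generous.
\end{example}

\begin{example}
In $(S_n,\mathfrak i_t)$ two permutations are related if they agree in at least $t$ places. The map $z\mapsto xz^{-1}y$ preserves this relation and interchanges $x$ and $y$. Hence the system is generous, and so is its restriction to any subgroup of $S_n$. For $S_n$ we have $\nu\le\binom nt(n-t)!=|X|/t!$, so $\nu$ can be far smaller than $|X|$.
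\end{example}

For $(\mathcal C_n^k,\mathfrak i_t)$ with $n>2k-t$, formula \eqref{formula} is due to Hilton and Milner \cite{HM} when $m=2$ and $t=1$, to Shi, Frankl and Qian \cite{SFQ} when $t=1$, and to Li and Zhang \cite{LZ} in general. For subspaces and permutations the case $m=2$ was settled by Wang and Zhang \cite{WZ13}; see \cite{LLSY,LWY} for further results on two families of subspaces. We know of no earlier determination of $\beta_m$ for general $m$ in these two systems.

Our main result, in Section 2, replaces $|X|$ in Theorem \ref{wz} by $2\nu-\alpha$ for all generous systems, provided two members of the family are non-empty. It lowers the threshold for $\beta_m=m\alpha$ from $|X|/\alpha$ to $\min\{|X|,2\nu-\alpha\}/\alpha$, and it determines $\beta_m$ within a factor $2$ for every $m$. In Section 3 we show that the exceptional case of Wang and Zhang never occurs in a generous system. We also show that a primitive group does not by itself force \eqref{formula}, but does so in the presence of a product inequality. In Section 4 we prove \eqref{formula} for subspaces, and for permutations apart from finitely many pairs $(n,t)$.

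\section{Cross-intersecting families of generous systems}

A set $A$ is a $\p$-subset if and only if $A\subseteq A^\perp$. We always have $A\subseteq A^{\perp\perp}$ and $A^{\perp\perp\perp}=A^\perp$, and if $A$ is a $\p$-subset then so is $A^{\perp\perp}$. A non-empty set $A$ is a \emph{block} if every $\gamma(A)$, $\gamma\in\Gamma$, is equal to $A$ or disjoint from it.

Throughout the paper, for a non-empty $\p$-subset $A$ we write
\[B=A^\perp\setminus A,\qquad a=|A|,\qquad b=|B|,\qquad \delta=\alpha-a.\]
Every $\p$-subset of $B$ can be added to $A$, so it has at most $\delta$ points.

Theorem \ref{wz} rests on the No-Homomorphism Lemma of Albertson and Collins \cite{AC}, which finds a large $\p$-subset of $B$ by averaging over the whole group. We average only over automorphisms that send a point of $B$ into $A$. Pairs are counted according to their orbits, as in Delsarte's theory \cite{Del}.

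\begin{lemma}\label{local}
Let $A$ be a non-empty $\p$-subset of a generous system, and let $s$ be the largest size of a $\p$-subset of $B$. Then $ab\le s(\nu-\frac34s)$. If $A$ is a block, then also $ab\le s(\nu-a)$.
\end{lemma}

\pf We may assume $B\ne\emptyset$. Take a $\p$-subset $J\subseteq B$ of size $s$, and let $I=A\cup J\in\p$. Let $R_1,R_2,\ldots$ be the orbits of $\Gamma$ on ordered pairs of related points, the diagonal included. Each $R_i$ is a symmetric relation, since the system is generous. Let $v_i$ be its valency, and put
\[\mu_i(P,Q)=|R_i\cap(P\times Q)|,\qquad u_i=\frac{\mu_i(A,B)}{v_i},\qquad w_i=\frac{\mu_i(J,J)}{v_i}.\]
Then $0\le w_i\le s$, and
\[\sum_iv_i=\nu,\qquad\sum_iv_iu_i=ab,\qquad\sum_iv_iw_i=s^2.\]

Fix $x\in A$ and $y\in B$, and choose $\gamma\in\Gamma$ uniformly subject to $\gamma(y)=x$. If $(y,z)\in R_i$, then $\gamma(z)$ is uniform among the $v_i$ points $z'$ with $(x,z')\in R_i$. As $\gamma(I)\cap B$ is a $\p$-subset of $B$,
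\[s\ge \mathbb E\,|\gamma(I)\cap B|\ge\sum_i\frac{\mu_i(\{y\},I)\,\mu_i(\{x\},B)}{v_i}.\]
Summing over $x$ and $y$ gives $sab\ge\sum_i\mu_i(B,I)u_i$. By the symmetry of $R_i$,
\[\mu_i(B,I)\ge\mu_i(B,A)+\mu_i(J,J)=v_i(u_i+w_i).\]
Therefore
\begin{equation}\label{second}
\sum_iv_iu_i(s-u_i-w_i)\ge0.
\end{equation}
For $0\le w\le s$ and any real $u$ we have
\[s\left(s-u-\tfrac34w\right)-u(s-u-w)=\left(s-u-\tfrac12w\right)^2+\tfrac14w(s-w)\ge0.\]
Hence $\sum_iv_i(s-u_i-\frac34w_i)\ge0$, which is the first assertion.

If $A$ is a block, the pairs lying in a common image of $A$ form a union of orbits $R_i$ of total valency $a$, and $u_i=0$ for these orbits. The Cauchy--Schwarz inequality and \eqref{second} give
\[(ab)^2\le(\nu-a)\sum_iv_iu_i^2\le(\nu-a)\,sab,\]
and the second assertion follows. \qed

\medskip
For sets that are not blocks we use a result on products of subsets of a group.

\begin{theorem}[Olson \cite{Olson}]\label{olson}
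Let $S$ and $T$ be non-empty subsets of a finite group, with $1\in T$. Then $|TS|\ge|S|+\frac12|T|$, unless $T(TS)=TS$.
\end{theorem}

\begin{lemma}\label{closed}
In a symmetric system, let $A\neq\emptyset$ satisfy $A=A^{\perp\perp}$. Then $A$ is a block or $|A^\perp|\le\nu-\frac12|A|$.
\end{lemma}

\pf If $\nu=|X|$, then $A=X$ is a block. Otherwise fix $x\in A$ and let
\[T=\{\gamma\in\Gamma:\gamma(x)\in A\},\qquad S=\{\gamma\in\Gamma:\gamma(x)\not\sim x\}.\]
Then $TS=\{\gamma:\gamma(x)\notin A^\perp\}$. If $|TS|\ge|S|+\frac12|T|$, division by the order of the stabilizer of $x$ gives $|X|-|A^\perp|\ge|X|-\nu+\frac12|A|$. If not, Theorem \ref{olson} shows that every element of $T$ preserves $X\setminus A^\perp$, and hence preserves $A^{\perp\perp}=A$. So $\gamma(x)\in A$ implies $\gamma(A)=A$. Thus $T$ is a subgroup containing the stabilizer of $x$, and the orbit $A$ of $x$ under $T$ is a block. \qed

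\begin{corollary}\label{key}
Every non-empty $\p$-subset $A$ of a generous system satisfies
\[b\le(2\nu-\alpha)\left(1-\frac a\alpha\right).\]
\end{corollary}

\pf The inequality can be written as $|A^\perp|\le\alpha+2(\nu-\alpha)(1-a/\alpha)$. Since $\nu\ge\alpha$, it suffices to prove it with $A^{\perp\perp}$ in place of $A$, so assume $A=A^{\perp\perp}$. For $a\le\alpha/2$ it follows from $|A^\perp|\le\nu$.

Let $a>\alpha/2$. Then $s\le\delta<a$ and $\delta\le\nu/2$, with $s$ as in Lemma \ref{local}. If $A$ is a block, that lemma and $b\le\nu-a$ give
\[\alpha b=ab+\delta b\le2\delta(\nu-a)\le\delta(2\nu-\alpha).\]
Otherwise $b\le\nu-\frac32a$ by Lemma \ref{closed}. As $s(\nu-\frac34s)$ increases for $0\le s\le\nu/2$, we obtain
\[\alpha b=ab+\delta b\le\delta\left(\nu-\tfrac34\delta\right)+\delta\left(\nu-\tfrac32a\right)\le\delta(2\nu-\alpha),\]
as required. \qed

\medskip
We pass to several families by a variant of Borg's decomposition \cite{Borg09}. The \emph{core} of a cross-$\p$-family is the set $A$ of points lying in at least two members. It is a $\p$-subset, and every member is contained in $A^\perp$. So if $A\ne\emptyset$, then
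\begin{equation}\label{core}
\sum_{i=1}^m|A_i|\le b+ma,
\end{equation}
with equality only if every $A_i$ contains $A$ and $\bigcup_iA_i=A^\perp$. We can now prove our main theorem.

\begin{theorem}\label{main}
Let $(X,\p)$ be a generous symmetric system, and let $A_1,\ldots,A_m$ be a cross-$\p$-family with at least two non-empty members. Then
\[\sum_{i=1}^m|A_i|\le\begin{cases}2\nu-\alpha&\text{if }m\le 2\nu/\alpha-1,\\ m\alpha&\text{if }m\ge2\nu/\alpha-1.\end{cases}\]
For $m>2\nu/\alpha-1$, equality holds if and only if $A_1=\cdots=A_m$ is a $\p$-subset of size $\alpha$.
\end{theorem}

\pf If the core $A$ is non-empty, then \eqref{core} and Corollary \ref{key} give
\[\sum_{i=1}^m|A_i|\le\left(1-\frac a\alpha\right)(2\nu-\alpha)+\frac a\alpha\,m\alpha.\]
This proves the bound. When $m\alpha>2\nu-\alpha$, equality forces $a=\alpha$ and $A_i=A=A^\perp$ for all $i$.

Suppose that the core is empty. Let $P$ be a non-empty member and $Q$ the union of the others. Then $P$ and $Q$ are disjoint and non-empty, and it is enough to show $|P|+|Q|\le2\nu-\alpha$. By transitivity, some $\p$-subset $I$ of size $\alpha$ contains a point $x\in P$. From $Q\cup I\subseteq x^\perp$ we get $|Q|\le\nu-\alpha+|I\cap Q|$. If $I\cap Q=\emptyset$, we are done because $|P|\le\nu$. Otherwise the same argument gives $|P|\le\nu-\alpha+|I\cap P|$. We add the two inequalities and use $|I\cap P|+|I\cap Q|\le\alpha$. \qed

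\medskip
The next two examples show that the bound is sharp and that generosity is needed.

\begin{example}
Take two disjoint copies of $K_{\ell,\ell}$ and replace each vertex by a class of $h$ points. Relate two points if their vertices are equal or adjacent. The system is generous and connected, with $\nu=(\ell+1)h$ and $\alpha=2h$. The two sides of one copy have total size $2\ell h=2\nu-\alpha$, so the bound of Theorem \ref{main} is attained for every $m$.

If $A$ is a class, then $(A^\perp,A,\ldots,A)$ has total size $(\ell+m)h$. This exceeds $m\alpha$ for every $m<\ell=2\nu/\alpha-1$. The threshold is thus exact even when all members are non-empty.
\end{example}

\begin{example}
Let $X$ consist of the ordered pairs of distinct elements of $[N]$, where $N\ge6$. Let $(i,j)\sim(i',j')$ if $j=j'$, $j=i'$ or $j'=i$. This system is symmetric and connected, and $\nu=3N-4$. Distinct related pairs have distinct first entries, so $\alpha\le N$.

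Let $A=\{(i,1):i\ne1\}$. Every $(1,j)$ lies in $A^\perp$. Hence $\alpha=N$, and $(A^\perp,A,\ldots,A)$ has total size at least $(m+1)(N-1)$. This exceeds $m\alpha$ for every $m<N-1=|X|/\alpha$, although $2\nu/\alpha-1<5$.
\end{example}

\section{Primitivity and optimal families}

Following \cite{Zhang11,WZ}, a $\p$-subset $A$ with $0<|A|<\alpha$ is \emph{imprimitive} if $|A|/|X\setminus B|=\alpha/|X|$. A system is \emph{$\p$-imprimitive} if it has such a subset, and \emph{$\p$-primitive} otherwise. Imprimitive subsets give rise to blocks.

\begin{theorem}[Zhang \cite{Zhang11}; see also \cite{WZ}]\label{blocks}
Let $A$ be a largest imprimitive $\p$-subset of a symmetric system. Then $B$ is a block, and its largest $\p$-subsets have $\alpha|B|/|X|$ points.
\end{theorem}

In \cite{WZ}, $\p$-primitivity was verified separately for sets, subspaces and permutations. One argument covers all three.

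\begin{proposition}
A connected generous system is $\p$-primitive.
\end{proposition}

\pf Suppose not, and take $A$ as in Theorem \ref{blocks}. The set $X\setminus B$ is a disjoint union of images of $B$, each containing at most $\alpha|B|/|X|$ points of $A$. Since $A$ is imprimitive, each contains exactly this many, and so meets $A$.

By connectivity there are unrelated points $y\in B$ and $x\in B'$, where $B'\neq B$ is an image of $B$. Choose $x'\in A\cap B'$. As $x'\sim y$, some $\gamma\in\Gamma$ interchanges $x'$ and $y$. Then $\gamma(B')=B$. So $\gamma(x)$ is a point of $B$ unrelated to $\gamma(y)=x'\in A$, contrary to $B\subseteq A^\perp$. \qed

\medskip
One might hope that \eqref{formula} holds whenever the group itself is primitive. This is false, even for generous systems.

\begin{example}
Let $\ell\ge7$, let $p>6\ell$ be prime, and let $X=\mathbb Z_p$. Relate $x$ and $y$ if $x-y$ or $y-x$ lies in $\{0,1\}\cup\{\ell,\ldots,2\ell-1\}$. The dihedral group is primitive on $X$ and makes the system generous, and $\nu=2\ell+3$.

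Since $p>6\ell$, a $\p$-subset lifts to a set of integers whose positive differences lie in $\{1,\ell,\ldots,2\ell-1\}$. At most one gap between consecutive elements exceeds $1$, and no two successive gaps equal $1$. So $\alpha=4$, attained by $\{0,1,\ell+1,\ell+2\}$. For $A=\{0,1\}$ we have $|A^\perp|=2\ell$, whence
\[\beta_m\ge2\ell+2m-2>\max\{\nu+m-1,\ m\alpha\}\qquad(5\le m\le\ell-2).\]
Here $2\nu/\alpha-1=\ell+\frac12$. So for primitive groups the threshold in Theorem \ref{main} is still sharp up to an additive constant.
\end{example}

Such examples are excluded by a bound on products. The proof below uses uncrossing, which goes back to the work of Mader \cite{Mader} and Watkins \cite{Watkins} on connectivity and was applied to two families in \cite{WZ13}. Generosity is not needed.

\begin{theorem}\label{product}
Let $(X,\p)$ be a symmetric system, and let $\pi>0$ satisfy $|P|\,|P^\perp|\le\pi^2$ for all $P\subseteq X$. Suppose that $\Gamma$ has no block of size between $2$ and $\pi$ inclusive, as is the case when $\Gamma$ is primitive and $\pi<|X|$. If $m\ge3$ and $A_1,\ldots,A_m$ is a cross-$\p$-family with all members non-empty, then
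\[\sum_{i=1}^m|A_i|\le\max\{\nu+m-1,\ m\pi\},\]
and equality is possible only for a standard family. In particular, \eqref{formula} holds if $\pi=\alpha$.
\end{theorem}

\pf Denote the bound by $M$, and let $f(P)=|P^\perp|+(m-1)|P|$. Since $(P\cup Q)^\perp=P^\perp\cap Q^\perp$ and $(P\cap Q)^\perp\supseteq P^\perp\cup Q^\perp$, we have
\begin{equation}\label{super}
|(P\cup Q)^\perp|+|(P\cap Q)^\perp|\ge|P^\perp|+|Q^\perp|.
\end{equation}
Hence $f(P\cup Q)+f(P\cap Q)\ge f(P)+f(Q)$. Clearly $f(P)\le M$ if $|P|=1$ or $|P|=\pi$. If $\pi/2<|P|<\pi$, then
\begin{equation}\label{large}
f(P)-m\pi\le(\pi-|P|)\left(\frac{\pi}{|P|}-(m-1)\right)<0.
\end{equation}

We claim that $f(P)<M$ whenever $1<|P|<\pi$. If not, the maximum of $f$ over $1\le|P|<\pi$ is at least $M$, and a largest set $P$ attaining it has $|P|\ge2$. By \eqref{large}, $|P|\le\pi/2$. As $P$ is not a block, it meets an image $Q=\gamma(P)\ne P$. Then $|P\cap Q|\ge1$ and $|P\cup Q|<\pi$, so $f(P\cup Q)\ge2f(P)-f(P\cap Q)\ge f(P)$. This contradicts the choice of $P$ and proves the claim.

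Order the family so that $|A_1|\ge\cdots\ge|A_m|$. Then $|A_2|^2\le|A_1||A_2|\le\pi^2$, and
\[\sum_{i=1}^m|A_i|\le f(A_2)\le M.\]
Suppose that equality holds. Then $A_2,\ldots,A_m$ have a common size, which is $1$ or $\pi$, and $A_1=A_i^\perp$ for every $i\ge2$.

If the size is $1$, write $A_2=\{x\}$. The set $\{y:y^\perp=x^\perp\}$ contains $A_2,\ldots,A_m$. It is a block and a $\p$-subset, so it has at most $\alpha\le\pi$ points and must be $\{x\}$. If the size is $\pi$, the product bound gives $A_j=A_i^\perp$ for all $i\ne j$. Since $m\ge3$, all members equal one $\p$-subset of size $\pi$, and $\pi=\alpha$. In both cases the family is standard. \qed

\section{Non-empty families in some classical symmetric systems}

We first treat subspaces, for which the product inequality is known in the whole range.

\begin{theorem}\label{spaces}
Let $q$ be a prime power, $1\le t\le k$, $n>2k-t$ and $m\ge3$. In $(\mathcal L_{n,k}(q),\mathfrak i_t)$,
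\[\beta_m=\max\left\{\sum_{i=t}^kq^{(k-i)^2}\qchoose ki\qchoose{n-k}{k-i}+m-1,\ \ m\qchoose{n-t}{k-t},\ \ m\qchoose{2k-t}{k}\right\},\]
and every optimal family is standard.
\end{theorem}

\pf Tokushige \cite{Tok} proved that, for $n\ge2k$, cross-$t$-intersecting families $P,Q\subseteq\mathcal L_{n,k}(q)$ satisfy $|P||Q|\le\qchoose{n-t}{k-t}^2$. For $2k-t<n<2k$, orthogonal complementation replaces $(k,t)$ by $(n-k,n-2k+t)$, and his bound becomes $\qchoose{2k-t}{k}^2$. These bounds are attained with $P=Q$, by the subspaces containing a $t$-space and by those inside a $(2k-t)$-space, respectively. So in each case the bound is $\alpha^2$, and $\alpha$ is the larger of the two Gaussian coefficients.

The group $GL(n,q)$ is primitive on $\mathcal L_{n,k}(q)$, we have $\alpha<|X|$, and the displayed sum is $\nu$. Theorem \ref{product} with $\pi=\alpha$ completes the proof. \qed

\medskip
We turn to $(S_n,\mathfrak i_t)$. Put $r=n-t$ and let $d_i$ be the number of derangements of $i$ points, so that $\nu=\sum_{i=0}^r\binom nid_i$.

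\begin{theorem}\label{perms}
There is an absolute constant $n_0$ with the following property. Let $1\le t\le n$ and $m\ge3$, and suppose that
\[n\le2t,\qquad\text{or}\qquad n>2t+800,\qquad\text{or}\qquad n\ge n_0.\]
Then in $(S_n,\mathfrak i_t)$ we have
\[\beta_m=\max\left\{\sum_{i=0}^{n-t}\binom nid_i+m-1,\ \ m\alpha\right\},\]
and every optimal family is standard.
\end{theorem}

Theorem \ref{product} alone is not enough here, because the product inequality with $\pi=\alpha$ can fail. For instance, if $r=2$ and $n\ge4$, then $\alpha=2$ and $\nu>\alpha^2$. For $n\le2t$ we give a direct proof that requires no knowledge of $\alpha$. For $n>2t$ we use two results from recent preprints. For $0\le i\le r/2$, let $\mathcal F_i$ be the $t$-intersecting family of permutations that fix at least $t+i$ points of $[t+2i]$.

\begin{theorem}[{\cite[Theorem 1.9]{ETS}}]\label{permprod}
If $n>2t+800$ and $P,Q\subseteq S_n$ are cross-$t$-intersecting, then $|P||Q|\le((n-t)!)^2$.
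\end{theorem}

\begin{theorem}[Keller, Kupavskii, Lifshitz and Sheinfeld \cite{KKLS}]\label{stab}
For all sufficiently large $n$ and all $t$, every $t$-intersecting subset of $S_n$ of size at least $\frac34\max_i|\mathcal F_i|$ is contained in $\sigma\mathcal F_i\tau$ for some $i$ and some $\sigma,\tau\in S_n$.
\end{theorem}

In the range where we use it, Theorem \ref{stab} was first proved by Kupavskii \cite{Kup}. The three lemmas below concern the ranges
\[\text{(I)}\quad2\le r\le n/2;\qquad\qquad\text{(II)}\quad n/2<r\le n/2+400,\ \ n\text{ sufficiently large}.\]
In (II), asymptotic notation refers to $n\to\infty$. The \emph{support} of a permutation is the set of points it moves. Let $\Delta(x,y)$ be the support of $x^{-1}y$, and call its size the \emph{distance} between $x$ and $y$. Thus $x\sim y$ means that the distance is at most $r$.

\begin{lemma}\label{codegree}
Let $x,y\in S_n$ be at distance $j\ge2$, and let $\lambda=|\{x,y\}^\perp|$.
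\begin{enumerate}
\item[\rm(i)] In both ranges, $\lambda\le\nu/2$.
\item[\rm(ii)] Let $j\in\{r-1,r\}$. In range {\rm(I)}, $\lambda\le\binom n3$ if $r=3$, and $\lambda\le\frac34\binom nr(r-1)!$ if $r\ge4$. In range {\rm(II)}, $\lambda=o(\nu)$.
\end{enumerate}
\end{lemma}

\pf We may take $x$ to be the identity. Let $W$ be the support of $y$. If $r=2$, then $\lambda\le3$ and $\nu\ge7$.

If $r=3$, listing the transpositions and $3$-cycles gives $\lambda=4n-6$ for $j=2$ and $\lambda=3n-3$ for $j=3$. For $j=4$, a member of $\{x,y\}^\perp$ moves at most three points, all in $W$. For $j=5,6$ it is determined by two points of $W$ at which it agrees with $y$, and for $j>6$ there is none. So $\lambda\le15$ for $j\ge4$. Both assertions follow, as $n\ge6$. From now on let $r\ge4$.

(i) Put $e_i=\binom nid_i$. Since $n\ge8$, we have $e_0+\cdots+e_3\le e_4/4$. For $5\le i\le r$, the relation $d_i=id_{i-1}+(-1)^i$ gives
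\[\frac{e_{i-1}}{e_i}=\frac{id_{i-1}}{(n-i+1)d_i}\le\frac{45}{44(t+1)}<\frac15.\]
By induction, $e_0+\cdots+e_{i-1}\le e_i/4$ for $4\le i\le r$. Hence $e_r\ge\frac45\nu$. In range (II) we even have $\nu-e_r\le\frac54e_{r-1}=o(\nu)$.

Choose $z$ uniformly among the $e_r$ permutations that move exactly $r$ points. Suppose that $z$ fixes $l$ points of $W$ and agrees with $y$ at $c$ points of $W$. Then $z\sim y$ if and only if $c\ge l$. Moreover
\[\Pr(l=0)\le(r/n)^j,\qquad\mathbb E\,c=\frac{jr}{n(n-1)},\qquad l\ge j-r.\]
When $j=2$, the inequality $c\ge1$ forces $l=0$. Using Markov's inequality in the other cases, we get
\[\Pr(z\sim y)\le\begin{cases}(r/n)^2&\text{if }j=2,\\[2pt] (r/n)^j+\dfrac{jr}{n(n-1)}&\text{if }3\le j\le r,\\[8pt] \dfrac{(r+1)r}{n(n-1)}&\text{if }j>r.\end{cases}\]
In range (I) this is at most $\frac14$ for $j=2$, at most $\frac18+\frac14$ for $3\le j<r$, at most $\frac1{16}+\frac27$ for $j=r$, and at most $\frac5{14}$ for $j>r$. None of these exceeds $\frac38$, so $\lambda\le\nu-\frac58e_r\le\nu/2$. In range (II) the same estimates give $\lambda\le(\frac38+o(1))\nu$.

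(ii) Let $z\in\{x,y\}^\perp$. Take the least $l\ge0$ such that $z$ fixes at least $t-l$ points outside $W$. Then $z$ fixes at least $l$ points of $W$ and agrees with $y$ at $l$ or more other points of $W$. Choosing $t-l$, $l$ and $l$ such points prescribes $t+l$ values of $z$. Hence
\begin{equation}\label{count}
\lambda\le\sum_{0\le l\le j/2}\binom{n-j}{t-l}c_l\,(r-l)!,
\end{equation}
where $c_l=\binom j{2l}\binom{2l}l$ for $l\ne1$. We may take $c_1=j(j-2)$, because a permutation fixing $i\in W$ agrees with $y$ at neither $i$ nor $y^{-1}(i)$.

Fix $r$ and $j$. Increasing $n$ and $t$ by one multiplies $\binom{n-j}{t-l}/\binom nr$ by
\[\frac{1-j/(n+1)}{1-l/(t+1)},\]
which is at most $1$ when $l\le j/2$ and $t\ge n/2$. So in range (I) it suffices to estimate the right side of \eqref{count} for $n=2r$. After division by $(r-1)!$ it becomes
\[r\sum_l\frac{c_l}{l!}\quad(j=r),\qquad\qquad r(r+1)\sum_l\frac{c_l}{(l+1)!}\quad(j=r-1).\]
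For $r=4$ these numbers are $48$ and $50$, while $\frac34\binom84=52.5$. For $r=5$ they are $155$ and $180$, while $\frac34\binom{10}5=189$. For $r\ge6$ we use
\[\binom{2l}l\le\frac{10}3\,l!,\qquad\binom{2l}l\le(l+1)!,\qquad\sum_l\binom j{2l}=2^{j-1}.\]
These show that both numbers are at most $r(r+1)2^{r-2}$. The ratio of this bound to $\binom{2r}r$ is $672/924<3/4$ at $r=6$, and it decreases with $r$.

In range (II), regard $S_n$ as a subgroup of $S_{2r}$. The last estimate gives $\lambda\le r(r+1)2^{r-2}(r-1)!$, whereas $\nu\ge\binom nrd_r=4^{r-o(r)}\,r!$. \qed

\medskip
For a non-empty $t$-intersecting set $A$, a \emph{representation} of $z\in S_n$ is a pair $(x,y)\in A\times B$ with $z=x^{-1}y$. The number of representations is $F(z)=|Az\cap B|$. Since $Az$ is $t$-intersecting, $F(z)\le\delta$. The next lemma will show that $F(z)\le1$ for many $z$.

\begin{lemma}\label{cycle}
Let $z$ and $z'$ have disjoint supports of size $r$, and let $z'$ be an $r$-cycle. If $(x,y)$ represents $z$ and $(x',y')$ represents $z'$, then $x=x'$.
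\end{lemma}

\pf Let $U=\Delta(x,y)$ and $U'=\Delta(x',y')$. At a point of $U$, the permutations $x'$ and $y'$ agree while $x$ and $y$ do not. So the point lies in $\Delta(x,y')$ or in $\Delta(x',y)$. The same holds for a point of $U'$. As these two sets have at most $r$ points each, they partition $U\cup U'$.

Consequently $x(i)=y(i)\in\{x'(i),y'(i)\}$ for each $i\in U'$. Thus $w=x'^{-1}x$ satisfies $w(i)\in\{i,z'(i)\}$ on $U'$. If $w(i)=z'(i)$, then $w$ cannot fix $z'(i)$. Going round the cycle, we see that on $U'$ either $w$ is the identity or $w=z'$.

In the first case $\Delta(x,y')=U'$. Then $x=y'=x'$ outside $U'$, so $x=x'$. In the second case $y=y'$ on $U'$ and $\Delta(x',y)=U'$, which gives $y=y'$ in the same way. But then $x$ and $x'$ are at distance $2r$, which is impossible in $A$. \qed

\begin{lemma}\label{chord}
In both ranges, every $t$-intersecting set $A$ with $1<a<\alpha$ satisfies
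\[b<(\nu-1)\,\frac{\alpha-a}{\alpha-1}.\]
\end{lemma}

\pf If $r=2$, distinct related permutations have opposite signs, so $\alpha=2$ and there is nothing to prove. Let $r\ge3$, and put
\[h(A)=|A^\perp|-|A|-(\nu-1)\,\frac{\alpha-|A|}{\alpha-1}.\]
This vanishes on $t$-intersecting sets of size $1$ or $\alpha$. Suppose that the lemma fails. Among the $t$-intersecting sets with $1<|A|<\alpha$, choose $A$ with $h(A)$ as large as possible, and subject to this with $|A|$ as small as possible. Then $h(A)\ge0$, and $A$ maximizes $h$ over all non-empty $t$-intersecting sets.

We first show that $A$ contains two permutations at distance $r-1$ or $r$. Suppose not, and take a transposition $\tau$ with $A\tau\ne A$. Then $A\cup A\tau$ is $t$-intersecting, and \eqref{super} gives
\[h(A\cap A\tau)\ge2h(A)-h(A\cup A\tau)\ge h(A).\]
By the choice of $A$, we have $|A\cap A\tau|\le1$, and therefore $\alpha\ge2a-1$. Now $h(A)\ge0$ gives $b\ge(\nu-1)/2$, whereas $b\le\nu/2-2$ by Lemma \ref{codegree}(i). So the required pair exists, and $b$ is smaller than the corresponding number $\lambda$ in Lemma \ref{codegree}(ii).

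\medskip
Case 1: range (I). Let $\mathcal D$ be the set of the $\nu-1$ non-identity permutations that move at most $r$ points. Let $L$ be the number of $z\in\mathcal D$ with $F(z)\le1$.

Take disjoint $r$-sets $U,U'\subseteq[n]$. If an $r$-cycle on one of them has $F\ge2$, then by Lemma \ref{cycle} all $d_r$ permutations whose support is the other set have $F=0$. Otherwise all $2(r-1)!$ such cycles have $F\le1$. Averaging over $(U,U')$ gives
\[L\ge\frac12\binom nr\min\{d_r,\ 2(r-1)!\}.\]
We have $d_3=2$, and $d_r\ge\frac32(r-1)!$ for $r\ge4$. So Lemma \ref{codegree}(ii) yields $L>b$. Also
\[ab=\sum_{z\in\mathcal D}F(z)\le\delta(\nu-1)-(\delta-1)L.\]
Together with $h(A)\ge0$, this gives
\[\delta(\nu-1)\le(\alpha-1)b=ab+(\delta-1)b\le\delta(\nu-1)-(\delta-1)(L-b).\]
Hence $\delta=1$, and $F(z)=1$ for all $z\in\mathcal D$. Let $(x',y')$ represent an $r$-cycle on $U'$. By Lemma \ref{cycle}, $x'z\in B$ for all $d_r\ge2$ permutations $z$ with support $U$. These points of $B$ are pairwise related, contrary to $\delta=1$.

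\medskip
Case 2: range (II). Here $b=o(\nu)$, so $h(A)\ge0$ gives $a=(1-o(1))\alpha\ge(1-o(1))r!$. By Theorem \ref{stab} we may assume $A\subseteq\mathcal F_i$. As $t<r$,
\[|\mathcal F_i|\le\binom{t+2i}i(r-i)!\le\frac{r!}{i!}\left(\frac{r+i}{r-i}\right)^i.\]
This is at most $(\frac12+o(1))r!$ for $2\le i\le6$, and at most $3^ir!/i!<\frac12r!$ for $7\le i\le r/2$. Thus $i\in\{0,1\}$, and both $|\mathcal F_i|$ and $\alpha$ are $(1+o(1))r!$.

Let $y\notin\mathcal F_i$. For any $S\subseteq[n]$, at least $d_{n-|S|}$ permutations fix $S$ pointwise and disagree with $y$ everywhere outside $S$, since the forbidden values form a partial matching. If $i=0$, the choice $S=[t]$ gives at least $d_r$ members of $\mathcal F_0$ unrelated to $y$. If $i=1$, at least $t$ of the $(t+1)$-subsets $S$ of $[t+2]$ contain fewer than $t$ fixed points of $y$. Discarding the permutations that fix all of $[t+2]$, we obtain at least $t(d_{r-1}-(r-2)!)$ distinct members of $\mathcal F_1$ unrelated to $y$.

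In either case $|\mathcal F_i\cap y^\perp|\le(1-1/e+o(1))r!<a$, so $y\notin A^\perp$. Hence $A^\perp\subseteq\mathcal F_i$ and $b\le\delta$. Since $\nu>\alpha$, this contradicts $h(A)\ge0$. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{perms}.} If $r\le1$, then $\nu=\alpha=1$ and the result is trivial.

Let $n>2t+800$. Theorem \ref{permprod} gives the product inequality with $\pi=\alpha=r!$. Let $S_n\times S_n$ act by left and right multiplication. Its blocks are the cosets of normal subgroups, so they have size $1$, $n!/2$ or $n!$. Thus Theorem \ref{product} applies.

There remain the ranges (I) and (II). Let $A_1,\ldots,A_m$ be optimal. By Lemma \ref{codegree}(i), non-empty cross-$t$-intersecting sets $P,Q$ satisfy $|P|+|Q|\le\nu+1$, with equality only if one of them is a singleton. If the core were empty, this would give $\sum|A_i|\le\nu+1<\nu+m-1$. So the core $A$ is non-empty.

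Put $\theta=(\alpha-a)/(\alpha-1)\in[0,1]$. By \eqref{core} and Lemma \ref{chord},
\[\sum_{i=1}^m|A_i|\le b+ma\le\theta(\nu+m-1)+(1-\theta)m\alpha,\]
and the second inequality is strict unless $a=1$ or $a=\alpha$. This proves the formula for $\beta_m$, and equality must hold throughout.

If $a=\alpha$, all members equal $A$. If $A=\{x\}$, all members contain $x$ and their union is $x^\perp$. Were two of them, say $A_1$ and $A_2$, of size at least $2$, then $P=A_1$ and $Q=A_2\cup\cdots\cup A_m$ would have total size $\nu+1$ with neither a singleton. Hence the family is standard. \qed

\medskip
We have not decided whether \eqref{formula} holds for the finitely many pairs with $2t<n\le2t+800$ and $n<n_0$. For these, Theorem \ref{main} gives the exact value of $\beta_m$ when $m\ge2\nu/\alpha-1$, and its value within a factor $2$ otherwise.

\end{document}
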